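\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\title{Finite descent and sections at a set of places\\ of positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\Ga}{\Gamma}
\newcommand{\ov}{\overline}
\newcommand{\rH}{{\rm H}}
\newcommand{\ab}{{\rm ab}}
\newcommand{\gal}{{\rm Gal}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\dem}{\paragraph{Proof:}}
\newcommand{\rem}{\paragraph{Remark:}}
\newcommand{\rems}{\paragraph{Remarks:}}
\newcommand{\qedbox}{\hfill$\square$\vskip 3mm}

\begin{document}
\maketitle

\subsection*{Introduction}

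Throughout, $X$ is a geometrically connected variety over a field $k$ of characteristic zero, and $\Ga=\gal(\bar k/k)$. The \'etale fundamental groups of $X$ and of $\ov X=X\times_k\bar k$ fit into the exact sequence
\begin{equation}\label{fund}
1\to\pi_1(\ov X)\to\pi_1(X)\to\Ga\to1 .
\end{equation}
Suppose that $k$ is a number field and that a point $P_v\in X(k_v)$ is given for each $v$ in a set $T$ of places. Each $P_v$ splits (\ref{fund}) over the decomposition group at $v$. Harari and Stix proved in \cite{HS} Theorem~2.1 that these local sections come from one global section if and only if $(P_v)$ survives all torsors under finite group schemes, provided that $T$ has Dirichlet density~$1$.

We ask how small $T$ may be. Theorem~\ref{numbers} shows that the equivalence remains true
\begin{itemize}
\item for every hyperbolic curve, as soon as $T$ has \emph{positive upper density}, and likewise for adelic points on hyperbolic polycurves of any dimension;
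\item for every variety, as soon as $T$ has \emph{strongly positive density}, for instance when $T$ is the set of places that split completely in a given number field.
\end{itemize}
Neither hypothesis can simply be relaxed. On every nonzero abelian variety the equivalence fails for sets $T$ of density arbitrarily close to $1$ (Proposition~\ref{abelian}). On $\bP^1-\{0,1,\infty\}$ it fails for an infinite set $T$ of density $0$ (Proposition~\ref{thin}).

To our knowledge, the existence of a global section was known only when the decomposition groups at $T$ and their conjugates are dense in $\Ga$, which is what the proof in \cite{HS} uses. The closest later work concerns uniqueness: by Porowski \cite{Po} Theorem~1.5, a Selmer section of a proper hyperbolic curve is determined by its reductions at a set of strongly positive density. The term is his. Hasse principles for abelian cohomology at sets of small density were studied by Ivanov \cite{Iv}.

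\medskip

The proof in \cite{HS} takes a projective limit of finite sets of approximate sections. In our situation these sets may be infinite. We take instead a limit of the \emph{graphs} of approximate sections. This produces a closed subgroup of $\pi_1(X)$ that surjects onto $\Ga$, and many of its fibres consist of mutually conjugate elements. That step is formal and works over countable Hilbertian fields. We then use weights to show that a surface group leaves no room for such a subgroup, unless it is the image of a section or fixes a cusp.

\medskip

We keep the generality of \cite{HS}. Fix a closed subgroup $\ov U$ of $\pi_1(\ov X)$ that is normal in $\pi_1(X)$, and divide (\ref{fund}) by $\ov U$ to get
\begin{equation}\label{modfund}
1\to\ov\Pi\to\Pi\xrightarrow{\ p\ }\Ga\to1 .
\end{equation}
Given extensions $k_i/k$ for $i\in I$, with absolute Galois groups $\Ga_i$ and restriction maps $\theta_i:\Ga_i\to\Ga$, a {\bf section map} is a homomorphism $s_i:\Ga_i\to\Pi$ with $p\circ s_i=\theta_i$. A point of $X(k_i)$ defines one up to conjugation by $\ov\Pi$. All homomorphisms are continuous, and generation is meant topologically. We write $\mu$ for the Haar probability measure on $\Ga$.

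\subsection*{Reminder on surface groups}

Let $\cC$ be a nontrivial class of finite groups closed under subgroups, quotients and extensions, such as all finite groups, the solvable ones, or the $\ell$-groups. A {\bf surface group} $\Delta$ is the maximal pro-$\cC$ quotient of the fundamental group of a hyperbolic curve over an algebraically closed field of characteristic zero. It comes with its cuspidal inertia groups, of which there are none if the curve is proper. The letter $q$ denotes a prime with $\bZ/q\in\cC$.

An open subgroup $\Delta'$ is again a surface group, of genus at least $2$ if $\Delta'$ is small enough. The module $\rH_1(\Delta',\bZ_q)$ is torsion free. The inertia groups span the {\bf cuspidal part} of $\rH_1(\Delta',\bQ_q)$. The quotient by it, the {\bf compact part}, is the rational Tate module of the Jacobian of the compactified cover. We need three standard facts.

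\begin{enumerate}
\item[(F1)] Let $F$ be the maximal pro-$q$ quotient of a surface group and $\gamma_iF$ its lower central series. The Lie algebra $\fL(F)=\bigoplus_i\gamma_iF/\gamma_{i+1}F$ is torsion free. It is the free Lie algebra on $F^\ab$ modulo one element $\omega\in\bigwedge^2F^\ab$. Here $\omega=0$ in the affine case, and $\omega=\sum a_i\wedge b_i$ for standard generators in the proper case, see \cite{La}.
\item[(F2)] A closed pro-$q$ subgroup $M$ of $\Delta$ is free pro-$q$ or needs at least $4$ generators. Indeed, $\rH^2(M,\bF_q)=0$ if the curve is affine or if $q^\infty$ divides the index of $M$. Otherwise $M$ is a Sylow subgroup of an open subgroup of genus at least $2$, and maps onto its maximal pro-$q$ quotient.
\item[(F3)] The union of the cuspidal inertia groups is closed. The inertia groups of two distinct cusps of the universal cover have trivial intersection.
\end{enumerate}

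\section{Results over Hilbertian fields}

In this section $k$ is countable and Hilbertian, and $(s_i)_{i\in I}$ is a family of section maps. We consider two properties from \cite{HS}. The first says that $(s_i)$ survives all torsors under finite constant groups.

\begin{enumerate}
\item[(a')] For every finite quotient $\rho:\Pi\to G$ there is a homomorphism $\varphi:\Ga\to G$ such that $\varphi\circ\theta_i$ is $G$-conjugate to $\rho\circ s_i$ for all $i$.
\item[(c)] There is a section $s$ of (\ref{modfund}) such that $s\circ\theta_i$ is $\ov\Pi$-conjugate to $s_i$ for all $i$.
\end{enumerate}

Fix a closed set $D\subset\Ga$ with $\mu(D)>0$ that lies in the closure of the union of the conjugates of the $\theta_i(\Ga_i)$. Let $D^\circ$ be the set of those $\sigma\in\Ga$ all of whose neighbourhoods meet $D$ in positive measure. Then $D^\circ$ is a closed subset of $D$, and $\mu(D^\circ)=\mu(D)$.

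\begin{lem}\label{limit}
Assume (a'). There is a closed subgroup $\Phi\subset\Ga\times\Pi$, projecting onto $\Ga$, with the following properties.
\begin{enumerate}
\item[(1)] For each $i$ there is $\gamma\in\Pi$ such that $(\theta_i,\gamma s_i\gamma^{-1})$ maps $\Ga_i$ into $\Phi$.
\item[(2)] For each $\sigma\in D^\circ$ there is $z_\sigma\in p^{-1}(\sigma)$ such that every $\pi$ with $(\sigma,\pi)\in\Phi$ is conjugate to $z_\sigma$ in $\Pi$.
\end{enumerate}
\end{lem}

\dem
Choose a cofinal tower of finite quotients $\rho_n:\Pi\to G_n$ and homomorphisms $\varphi_n$ as in (a'). Put
\[
\Phi_n=\{(\sigma,\pi)\in\Ga\times\Pi\ ;\ \varphi_n(\sigma)=\rho_n(\pi)\}.
\]
After passing to a subsequence, the image of $\Phi_n$ in each finite quotient of $\Ga\times\Pi$ is eventually constant. Let $\Phi$ be the projective limit of these eventual images. It projects onto $\Ga$, and it contains every accumulation point of a sequence $\xi_n\in\Phi_n$. Assertion (1) holds for $\Phi_n$ with some $\gamma_n$, hence for $\Phi$ with an accumulation point $\gamma$ of $(\gamma_n)$.

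An element $\sigma\in D$ is a limit of conjugates of elements $\theta_i(\tau)$. Lift these to conjugates of the $s_i(\tau)$, and let $z_\sigma$ be an accumulation point of the lifts. Then $p(z_\sigma)=\sigma$, and $\varphi_n(\sigma)$ is conjugate to $\rho_n(z_\sigma)$ for all $n$. Fix $m$ and consider the open and closed set
\[
C_m=\{(\sigma,\pi)\ ;\ \rho_m(\pi)\text{ is conjugate to }\varphi_m(\sigma)\}.
\]
By what we just saw, $C_m$ contains $\Phi_n\cap(D\times\Pi)$ for $n\ge m$.

Let $\mu_n$ and $\mu_\Phi$ be the Haar probability measures of $\Phi_n$ and $\Phi$. They project to $\mu$, and on a given open and closed set they agree for large $n$. Thus for every open normal subgroup $\Ga'\subset\Ga$ and large $n$ we have
\[
\mu_\Phi\big(C_m\cap(D\Ga'\times\Pi)\big)=\mu_n\big(C_m\cap(D\Ga'\times\Pi)\big)\ge\mu(D)=\mu_\Phi(D\times\Pi).
\]
Shrinking $\Ga'$, we find that the complement of $C_m$ in $D\times\Pi$ is a null set for $\mu_\Phi$.

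Now let $(\sigma,\pi)\in\Phi$ with $\sigma\in D^\circ$. An open coset in $\Phi$ containing $(\sigma,\pi)$ projects onto an open coset containing $\sigma$, and the projection carries $\mu_\Phi$ to a positive multiple of $\mu$. So the coset meets $D\times\Pi$ in positive measure, and therefore meets $C_m$. As $C_m$ is closed, $(\sigma,\pi)\in C_m$. Hence $\pi$ and $z_\sigma$ are conjugate in every $G_m$, and so in $\Pi$.
\qedbox

The Hilbertian hypothesis enters through wreath products. Let $Q=\gal(L/k)$ be a finite quotient of $\Ga$, let $n\ge5$, and put $W=S_n^Q\rtimes Q$. The map $\Ga\to Q$ lifts to a surjection $\Ga\to W$. To see this, take a $k$-basis $(e_a)$ of $L$ and the monic polynomial of degree $n$ with coefficients $\sum_ae_at_{a,j}$, where the $t_{a,j}$ are variables. The coefficients of its $Q$-conjugates are algebraically independent. So the conjugates together have Galois group $W$ over $k(t_{a,j})$, and we may specialise.

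If $w\in W$ has image $g\in Q$ of order $r$, write $w^r=(c_y)_{y\in Q}$. The conjugacy class of $c_y\in S_n$ depends only on the orbit $\langle g\rangle y$. The centraliser of $w$ in $S_n^Q$ is isomorphic to the product, over the orbits, of the centralisers of the $c_y$. Centralisers in $S_n$ have order at least $n-1$, so the same holds in $W$.

\begin{lem}\label{rigid}
Let $\Psi\subset\Ga\times\Ga$ be a closed subgroup that surjects onto the first factor. Assume that the pairs of conjugate elements have measure $\delta>0$ in $\Psi$. Then $\Psi$ is the graph of an automorphism of $\Ga$.
\end{lem}

\dem
Given $Q$, choose $W$ as above with $2^{|Q|}|Q|/(n-1)<\delta$. Let $\Psi_W$ be the image of $\Psi$ in $W\times W$. Then $\Psi_W\cap(W\times1)$ is normal in $W$. If it is nontrivial, it contains $A_n^Q$, which is a minimal normal subgroup with trivial centraliser. In that case $\Psi_W$ is a disjoint union of sets $wA_n^Q\times\{w'\}$. Each has $|W|/(2^{|Q|}|Q|)$ elements, of which at most $|W|/(n-1)$ are conjugate pairs. This contradicts the choice of $n$.

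So the second projection $\Psi_W\to W$ is injective. The first is surjective, hence both are bijective. The quotients $W$ are cofinal, and the lemma follows.
\qedbox

The next lemma goes back to Jarden \cite{Ja} for global fields. The same wreath products give a short proof.

\begin{lem}\label{central}
For almost all $\sigma\in\Ga$, the centraliser of $\sigma$ is the closed subgroup generated by $\sigma$.
\end{lem}

\dem
Fix $Q$, and let $w\in W$ be uniformly distributed above a given $g\in Q$. The $c_y$ for representatives $y$ of the orbits are independent and uniform in $S_n$. So they are pairwise nonconjugate with probability at least $1-|Q|^2/(n-1)$. In that event, an element commuting with $w$ commutes with $w^r$ and must preserve each orbit, so its image in $Q$ lies in $\langle g\rangle$. Letting $n\to\infty$, we see that for almost all $\sigma$ the centraliser of $\sigma$ and $\langle\sigma\rangle$ have the same image in $Q$. There are only countably many $Q$.
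\qedbox

\begin{prop}\label{hull}
Assume (a'). There is a closed subgroup $H\subset\Pi$ with $p(H)=\Ga$ such that
\begin{enumerate}
\item[(1)] each $s_i$ has a $\ov\Pi$-conjugate with image in $H$;
\item[(2)] for each $\sigma\in D^\circ$, the fibre $H_\sigma=H\cap p^{-1}(\sigma)$ lies in a single conjugacy class of $\Pi$.
\end{enumerate}
If $H\cap\ov\Pi=1$, then (c) holds.
\end{prop}

\dem
Take $\Phi$ from Lemma~\ref{limit} and let $H$ be its projection to $\Pi$. By Lemma~\ref{limit}~(2) and Lemma~\ref{rigid}, the image of $\Phi$ in $\Ga\times\Ga$ is the graph of an automorphism $\psi$. In particular $p(H)=\Ga$. The element $\gamma$ of Lemma~\ref{limit}~(1) can then be written as $h\gamma'$ with $h\in H$ and $\gamma'\in\ov\Pi$, which gives (1).

As $\psi$ is injective, $H_{\psi(\sigma)}$ is the fibre of $\Phi$ above $\sigma$. For $\sigma\in D^\circ$ this fibre lies in one conjugacy class, and $\psi(\sigma)$ is conjugate to $\sigma$. So $H_\sigma$ is an $H$-conjugate of $H_{\psi(\sigma)}$, which gives (2). Finally, if $H\cap\ov\Pi=1$, then $H$ is the image of a section, and (1) says that this section is as in (c).
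\qedbox

\begin{cor}\label{identity}
If $1\in D^\circ$, then (a') implies (c).
\end{cor}

\dem
All elements of $H\cap\ov\Pi$ are conjugate to $1$.
\qedbox

\section{Results on surface groups}

Let $\Delta$ be a surface group that is a closed normal subgroup of a profinite group $E$. Assume that $E$ permutes the cuspidal inertia groups. We write $h(x)=hxh^{-1}$. In this section $V$ always denotes an open subgroup of $\Delta$ that is normal in $E$.

We say that $h\in E$ {\bf has weights} if, for every $q$ and every open subgroup $\Delta'\subset\Delta$ normalised by $h$, there is a homomorphism $\ov\bQ_q^{\,\ast}\to\bQ$ with the following property. It takes the value $1$ on the eigenvalues of $h$ on the compact part of $\rH_1(\Delta',\bQ_q)$, and the value $2$ on the eigenvalues on the cuspidal part. An element of $E/\Delta$ has weights if all its lifts do.

\begin{lem}\label{nofix}
If $h$ has weights, then its centraliser in $\Delta$ is trivial.
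\end{lem}

\dem
Otherwise $h$ fixes some $x\ne1$ that generates a pro-$q$ group. Choose $V$ with $x\notin V$. The class of $x$ in $\rH_1(\langle x\rangle V,\bZ_q)$ is nonzero and fixed by $h$. But the eigenvalue $1$ has weight $0$.
\qedbox

\begin{prop}\label{sylow}
Let $h\in E$ normalise a closed subgroup $N\subset\Delta$. Assume that $h\Delta$ has weights and that all elements of $Nh$ are conjugate under $\Delta$. Then the Sylow subgroups of $N$ are procyclic.
\end{prop}

\dem
Suppose that a Sylow $q$-subgroup $M$ is not procyclic. By the conjugacy of Sylow subgroups, we may change $h$ within $Nh$ so that it normalises $M$. If $M$ has two generators, it is free by (F2), and we replace it by its Frattini subgroup, which has rank $q^2+1$. So we may assume that $M$ needs at least $3$ generators. For small $V$, the Frattini quotient $S$ of $MV/V$ is then an $\bF_q$-vector space of dimension at least $3$.

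Put $\Delta'=MV$ and let $F$ be its maximal pro-$q$ quotient. Let $\fL_S$ be the free Lie algebra on $S$ modulo the image $\omega_S$ of $\omega$. By (F1) there is an $h$-equivariant graded surjection $\fL(F)\to\fL_S$. Since $M$ maps onto $S$, the group $\gamma_iM$ maps onto the piece $\fL_{S,i}$ of degree $i$.

We claim that $h$ has the eigenvalue $1$ on $\fL_{S,i}$ for infinitely many $i$. It suffices to prove this for the semisimple part $h_s$ of $h|_S$, which is a power of $h|_S$ of some order $r$ prime to $q$. View $\omega_S$ as an alternating form on $S^\vee\otimes\ov\bF_q$. It is preserved by $h_s$ up to a nonzero scalar. Choose an eigenvector $\xi$ of $h_s$ in this space. Its orthogonal is stable and has dimension at least $2$, so it contains an eigenvector $\eta$ independent of $\xi$. The pair $(\xi,\eta)$ defines an $h_s$-equivariant surjection from $\fL_S\otimes\ov\bF_q$ onto the free Lie algebra on two eigenvectors. For every $m\ge1$, the piece of bidegree $(rm,rm)$ of the latter is nonzero and fixed by $h_s$. This proves the claim.

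For each such $i$, choose $m_i\in\gamma_iM$ whose image in $\fL_{S,i}$ is not in $(h-1)\fL_{S,i}$. The elements $m_ih$ are all conjugate under $\Delta$, and $\Delta'$ has finite index. So two of them are conjugate under $\Delta'$, say
\[
\delta\,m_i\,h(\delta)^{-1}=m_j\qquad\text{with }\delta\in\Delta'\text{ and }i<j .
\]
Then $h$ fixes the image of $\delta$ in $F/\gamma_iF$. The graded pieces of $\fL(F)$ are torsion free, and the eigenvalues of $h$ on them have positive weight. Hence the image of $\delta$ in $F$ lies in $\gamma_iF$. The equation now reads $m_i=(h-1)\delta$ in $\gamma_iF/\gamma_{i+1}F$, contrary to the choice of $m_i$.
\qedbox

Nakamura \cite{Na} characterised cuspidal inertia among the procyclic subgroups on which Galois acts by the cyclotomic character. We need to allow an arbitrary character. The first paragraph of the following proof is his argument, and the rest excludes characters of weight $1$.

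\begin{prop}\label{cyclic}
Let $h\in E$ have weights and normalise a closed subgroup $I\cong\bZ_q$ of $\Delta$. Then some nontrivial closed subgroup of $I$ lies in a cuspidal inertia group.
\end{prop}

\dem
Replacing $\Delta$ by some $V$, and $I$ by $I\cap V$, we may assume that all open subgroups have genus at least $2$. Let $x$ generate $I$. Suppose first that, for every $V$ with $x\notin V$, the element $x$ dies in the first homology modulo $q$ of the compactified cover attached to $IV$. A nontrivial character $IV\to IV/V\to\bZ/q$ is nonzero on $x$, so it is nonzero on some cuspidal inertia group of $IV$. That group maps onto the cyclic $q$-group $IV/V$. Thus $x$ lies in a cuspidal inertia group modulo every $V$, and we conclude by (F3).

\smallskip

In the remaining case we derive a contradiction. For a suitable $V$, let $F$ be the pro-$q$ fundamental group of the compactified cover attached to $IV$, of genus $g\ge2$. The image of $x$ in $F$, again called $x$, is nonzero in $F^\ab/q$. We have $h(x)=x^\alpha$ with $\alpha\in\bZ_q^\ast$. The eigenvalues of $h$ have weight $1$ on the abelianisation of each $h$-stable open subgroup of $F$.

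The group ${\rm Sp}_{2g}(\bZ_q)$ is transitive on primitive vectors. Its elements lift to ${\rm Aut}(F)$, because those of the dense subgroup ${\rm Sp}_{2g}(\bZ)$ do and ${\rm Aut}(F)$ is compact. So we can choose standard generators with
\[
[a_1,b_1]\,c=1,\qquad c=\prod_{i\ge2}[a_i,b_i],\qquad x\equiv a_1 \bmod\gamma_2F ,
\]
where $[a,b]=aba^{-1}b^{-1}$. Let $\lambda:F\to\bZ_q$ send $b_1$ to $1$ and the other generators to $0$. Up to sign this is the intersection pairing with $x$. So $h$ preserves $K=\ker\lambda$ and the subgroups $F_n=\lambda^{-1}(q^n\bZ_q)$. Let $t$ denote conjugation by $b_1$. Then $t(a_1)=ca_1$. With $m=q^n$, the group $F_n$ has the standard generators
\[
a_1,\quad b_1^m,\quad t^j(a_i),\quad t^j(b_i)\qquad(2\le i\le g,\ \ 0\le j<m)
\]
and the relation $[a_1,b_1^m]\,t^{m-1}(c)\cdots t(c)\,c=1$.

\smallskip

\emph{Step 1: $x=a_1\kappa$ with $\kappa\in\gamma_2K$.} Passing to the limit over $n$ gives
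\[
K^\ab=\bZ_qa_1\oplus\Lambda^{2g-2},\qquad\Lambda=\bZ_q[[F/K]] .
\]
The summand $\bZ_qa_1$ consists of the invariants under $F/K$, so it is stable under $h$. Let $B=K^\ab/\bZ_qa_1$ and let $\fa\subset\Lambda$ be the augmentation ideal. The module $B/\fa B$ is the image of $K$ in $F^\ab/\bZ_qa_1$, so the image $\bar x$ of $x$ in $B$ lies in $\fa B$. The quotient
\[
\fa^iB/\fa^{i+1}B\cong(F/K)^{\otimes i}\otimes B/\fa B
\]
is torsion free of weight $i+1$. Since $h(\bar x)=\alpha\bar x$ and $\alpha$ has weight $1$, we get $\bar x\in\bigcap_i\fa^iB=0$. Thus $x$ is a multiple of $a_1$ in $K^\ab$, and comparison in $F^\ab$ shows that it equals $a_1$.

\smallskip

\emph{Step 2: the conjugate $t(x)$.} Let $R$ be the quotient of $F_1/\gamma_3F_1$ by the normal closure of $x$ in this group. Then $h$ acts on $R$. Put $B_1=F_1^\ab/\bZ_qa_1$ and $\omega_0=\sum_{i\ge2}a_i\wedge b_i\in\bigwedge^2B_1$. By (F1),
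\[
\gamma_2R=\Big(\bigwedge\nolimits^2B_1\Big)\Big/\,\bZ_q\sum_{j=0}^{q-1}t^j\omega_0 ,
\]
which is torsion free of weight $2$. We have $t(x)=c\,a_1\,t(\kappa)$, and $a_1=\kappa^{-1}$ in $R$. So the image of $t(x)$ in $R$ is the central element
\[
y=\omega_0+(t-1)\kappa\in\gamma_2R .
\]
Consider the linear form $\bigwedge^2B_1\to\bZ/q$ that adds up the coefficients of $t^j(a_2)\wedge t^j(b_2)$ for $0\le j<q$. It is $t$-invariant and kills $\sum_jt^j\omega_0$. It takes the value $1$ on $y$. Hence $y\ne0$.

On the other hand, $h^{q-1}$ acts trivially on $F/F_1\cong\bZ/q$, so $h^{q-1}(b_1)=\delta b_1$ with $\delta\in F_1$. Therefore
\[
h^{q-1}(t(x))=\delta\,t(x)^{\alpha^{q-1}}\delta^{-1},
\]
and so $h^{q-1}(y)=\alpha^{q-1}y$. As $\alpha$ is an eigenvalue of $h$ on $F_1^\ab$, the number $\alpha^{q-1}$ has weight $q-1$. But the eigenvalues of $h^{q-1}$ on $\gamma_2R$ have weight $2(q-1)$. This is the desired contradiction.
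\qedbox

\begin{cor}\label{key}
In the situation of Proposition~\ref{sylow}, either $N=1$, or some nontrivial closed characteristic subgroup of $N$ lies in a cuspidal inertia group.
\end{cor}

\dem
A finite group with cyclic Sylow subgroups has cyclic derived group and cyclic abelianisation, see \cite{Ro} 10.1.10. So $\gamma_2N$ and $N^\ab$ are procyclic. If $N\neq1$, then one of $N$ and $\gamma_2N$ is a nontrivial procyclic group. Let $I$ be a nontrivial Sylow subgroup of it. Then $I\cong\bZ_q$ by (F2), and all closed subgroups of $I$ are characteristic in $N$. Now apply Proposition~\ref{cyclic}.
\qedbox

\section{Results over number fields}

Let now $k$ be a number field, with decomposition groups $\theta_v:\Ga_v\to\Ga$, and let $T$ be a set of places. Let $D\subset\Ga$ be the closed set of those $\sigma$ whose restriction to each finite Galois extension of $k$ is a Frobenius element for infinitely many $v\in T$. We consider two conditions.
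\begin{enumerate}
\item[($\dagger$)] $\mu(D)>0$.
\item[($\dagger\dagger$)] $\mu(D\cap\Ga_L)>0$ for every finite Galois extension $L/k$, where $\Ga_L=\gal(\bar k/L)$.
\end{enumerate}
The image of $D$ in a finite quotient of $\Ga$ consists of all elements that are Frobenius for infinitely many $v\in T$. So by Chebotarev's theorem, $\mu(D\cap\Ga_L)$ is at least the upper Dirichlet density of the set of $v\in T$ that split completely in $L$. In particular, {\bf positive upper density implies ($\dagger$)}. The set $T$ has {\bf strongly positive density} if its preimage in every finite extension of $k$ has positive upper density, and this implies ($\dagger\dagger$). Sets of density $1$ are a special case.

A {\bf hyperbolic polycurve} is a variety $X$ with a tower
\[
X=X_n\to X_{n-1}\to\dots\to X_0={\rm Spec}\,k
\]
of families of hyperbolic curves. This means that each step is the complement of a finite \'etale divisor in a smooth proper family of geometrically connected curves, with hyperbolic fibres.

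\begin{theo}\label{numbers}
For each $v\in T$, let $s_v:\Ga_v\to\Pi$ be the section map of a point $P_v\in X(k_v)$. Assume that we are in one of the following cases.
\begin{enumerate}
\item[(A)] Condition ($\dagger\dagger$) holds, and $X$ and $\ov U$ are arbitrary.
\item[(B)] Condition ($\dagger$) holds and $X$ is a hyperbolic curve. Either $\ov U=1$, or $X$ is proper and $\ov\Pi$ is the maximal pro-$\cC$ quotient of $\pi_1(\ov X)$.
\item[(C)] Condition ($\dagger$) holds, $X$ is a hyperbolic polycurve, $\ov U=1$, and $P_v$ is integral for all but finitely many $v\in T$.
\end{enumerate}
Then the following are equivalent.
\begin{enumerate}
\item[(i)] For each finite $k$-group scheme $G$ and each $\alpha\in\rH^1(X,G)$ that is trivial on $\ov U$, the family $(\alpha(P_v))_{v\in T}$ comes from $\rH^1(k,G)$.
\item[(i')] The condition in (i) holds for constant groups $G$.
\item[(i'')] The sequence (\ref{modfund}) splits, and the condition in (i) holds for geometrically connected torsors.
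\item[(ii)] There is a homomorphism $s:\Ga\to\Pi$ such that $s\circ\theta_v$ is $\Pi$-conjugate to $s_v$ for all $v\in T$.
\item[(iii)] There is a section $s$ of (\ref{modfund}) such that $s\circ\theta_v$ is $\ov\Pi$-conjugate to $s_v$ for all $v\in T$.
\end{enumerate}
\end{theo}

The proof needs a supply of elements with weights. The use of analytic zero sets below follows Serre \cite{Se}.

\begin{lem}\label{weights}
Let $\Delta\subset E$ be as in Section~2, with $E/\Delta=\Ga$. Assume that, for all but finitely many $v\in T$, the preimage of $\Ga_v$ in $E$ is the geometrically pro-$\cC$ fundamental group of a hyperbolic curve $C_v/k_v$ with good reduction, compatibly with cuspidal inertia. Then almost all $\sigma\in D$ have weights.
\end{lem}

\dem
Fix $q$ and an open subgroup $V\subset\Delta$ that is normal in $E$. Give the compact part of $\rH_1(V,\bQ_q)$ the degree $1$, the cuspidal part the degree $2$, and their duals the opposite degrees. Let $\mathcal V$ be a tensor product of copies of these four spaces, of nonzero total degree. Consider the class function $f(h)=\det(1-h\,|\,\mathcal V)$ on $E/V$.

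Let $v\in T$ be prime to $q\cdot(\Delta:V)$ and such that $C_v$ has good reduction. The compactified cover attached to $V$ is Galois of degree prime to $v$, so it has potentially good reduction, see \cite{SGA1} XIII \S2. Let $h$ lie above a Frobenius element of $\Ga_v$. By Weil's theorem its eigenvalues are algebraic of absolute value $Nv^{1/2}$ on the compact part. On the cuspidal part they have absolute value $Nv$. Thus $f(h)\ne0$.

The function $f$ comes from an analytic function on a $q$-adic Lie quotient of $E/V$. So its zero set is the union of an open set and a null set. The image of the open set in $\Ga$ is open. It cannot meet $D$, since it would then contain conjugates of Frobenius elements for infinitely many $v\in T$. The image of the null set is null, because $E/V\to\Ga$ has finite kernel. There are countably many triples $(q,V,\mathcal V)$. Hence for almost all $\sigma\in D$, none of the functions $f$ vanishes at any $h$ above $\sigma$.

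For such an $h$, every multiplicative relation between its eigenvalues on $\rH_1(V,\bQ_q)$ has total degree $0$. So the degree defines a homomorphism on the group that they generate, and this extends to a homomorphism $\ov\bQ_q^{\,\ast}\to\bQ$. Finally, an open subgroup $\Delta'$ normalised by $h$ contains some $V$. The compact and cuspidal parts for $\Delta'$ are $h$-equivariant quotients of those for $V$.
\qedbox

\paragraph{Proof of Theorem~\ref{numbers}:}
The formal implications are as in \cite{HS} Propositions 1.1 and~1.2. Pulling back classes along $s$ shows that (iii) implies (i) and (i''), and that (ii) implies (i'). Clearly (iii) implies (ii), and (i) implies (i').

Assume (i''), with a section $s_0$. Let $\rho:\Pi\to G$ be a finite quotient and put $V=\ov\Pi\cap\ker\rho$. The cocycle $\pi\mapsto\pi\cdot s_0(p(\pi))^{-1}$ defines a geometrically connected torsor under $\ov\Pi/V$, on which $\Ga$ acts through $s_0$. Twisting $s_0$ by the global class provided by (i'') gives a section of $\Pi/V\to\Ga$ that interpolates the $s_v$. Composing with $\rho$ proves (a'), which is (i').

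It remains to prove that (a') implies (c). Case (A) is Corollary~\ref{identity}, since ($\dagger\dagger$) says that $1\in D^\circ$. We treat (B) and (C) together, with $n=1$ in case (B). Let $H$ be as in Proposition~\ref{hull}, and conjugate the $s_v$ so that their images lie in $H$. We must show that $H\cap\ov\Pi=1$.

Put $\Pi_n=\Pi$, and $\Pi_j=\pi_1(X_j)$ for $j<n$. Let $\ov\Pi_j$ be the kernel of $\Pi_j\to\Ga$, and let $H_j\subset\Pi_j$ be the image of $H$. The kernel $\Delta_j$ of the surjection $\Pi_j\to\Pi_{j-1}$ is the surface group of a geometric fibre, see \cite{Sx} Proposition~2.7. We prove by induction on $j$ that
\begin{enumerate}
\item[($1_j$)] $H_j\cap\ov\Pi_j=1$;
\item[($2_j$)] for almost all $\sigma\in D$, the element of $H_j$ above $\sigma$ has trivial centraliser in $\ov\Pi_j$.
\end{enumerate}
For $j=0$ there is nothing to prove. Let $j\ge1$, and let $E\subset\Pi_j$ be the preimage of $H_{j-1}$. By ($1_{j-1}$) it is an extension of $\Ga$ by $\Delta_j$, and $N=H_j\cap\ov\Pi_j$ lies in $\Delta_j$.

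For $v\in T$, the section with image $H_{j-1}$ restricts on $\Ga_v$ to the section of the image of $P_v$ in $X_{j-1}$. So the preimage of $\Ga_v$ in $E$ is the fundamental group of the fibre $C_v$ of $X_j\to X_{j-1}$ above that point. This fibre has good reduction for all but finitely many $v\in T$. For $j=1$ this is clear. For $j>1$ it follows by spreading out the tower and using the integrality of the $P_v$. Thus Lemma~\ref{weights} applies.

Since $\mu(D^\circ)>0$, we can choose $\sigma\in D^\circ$ that has weights and satisfies the conclusions of ($2_{j-1}$) and of Lemma~\ref{central}. Let $h\in H_j$ lie above $\sigma$, and let $\nu\in N$. By Proposition~\ref{hull}~(2) we have $\nu h=\gamma h\gamma^{-1}$ for some $\gamma\in\Pi_j$. The image of $\gamma$ in $\Ga$ commutes with $\sigma$, so it lies in $\langle\sigma\rangle$. Multiplying $\gamma$ on the right by an element of $\langle h\rangle$, we may assume that $\gamma\in\ov\Pi_j$. Its image in $\ov\Pi_{j-1}$ commutes with the image of $h$, so $\gamma\in\Delta_j$ by ($2_{j-1}$). Hence all elements of $Nh$ are conjugate under $\Delta_j$.

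Suppose that $N\ne1$. By Corollary~\ref{key}, the group $H_j$ normalises a nontrivial subgroup of a cuspidal inertia group. If the fibres are proper, this is absurd. Otherwise $\ov U=1$, and by (F3) the group $H_j$ fixes a cusp of the universal cover. Take a finite place $v\in T$. The section of $\pi_1(C_v)$ defined by the image of $P_v$ in $X_j$ then lies in a cuspidal decomposition group.

This is impossible. After a finite extension $k'/k_v$ and passage to a cover of positive genus, an interior point and a cusp would define the same section for the compactified cover. Their difference would be a nonzero divisible element in the group of $k'$-points of its Jacobian, which is profinite. This proves ($1_j$). Assertion ($2_j$) follows from ($2_{j-1}$), Lemma~\ref{weights} and Lemma~\ref{nofix}.
\qedbox

\rems
(1) Case (A) contains \cite{HS} Theorem~2.1. For $k=\bQ$ it applies to the primes congruent to $1$ modulo any $m$. Cases (B) and (C) apply to every arithmetic progression that contains infinitely many primes.

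(2) The integrality condition in (C) is automatic if $X$ is proper, and in general it just says that $(P_v)$ is adelic. By Artin's construction of good neighbourhoods, every smooth $X$ has a dense open subset that is a hyperbolic polycurve. We do not know whether integrality can be dropped in dimension at least $2$.

\section{Counterexamples}

In this section $k$ is any number field and $\ov U=1$. To verify (i), it suffices to find sections of $\Pi/V\to\Ga$ that interpolate the $s_v$ up to $\ov\Pi$-conjugation, for arbitrarily small open subgroups $V\subset\ov\Pi$ that are normal in $\Pi$. Indeed, each class $\alpha$ is inflated from some $\Pi/V$.

We shall also use that for an abelian variety $A/k$ and a prime $\ell$,
\begin{equation}\label{finite}
\text{the image of }\ \rH^1(k,T_\ell A)\to\rH^1(k,A[\ell])\ \text{ is finite.}
\end{equation}
At a place $v\nmid\ell$ of good reduction, the restriction of a class to inertia is a Frobenius-equivariant map $\bZ_\ell(1)\to T_\ell A$, and this vanishes by weights. So the classes in the image are unramified outside a fixed finite set, which gives (\ref{finite}).

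Our first example shows that ($\dagger\dagger$) cannot be replaced by ($\dagger$) in case (A), nor by any lower bound less than $1$ on the density.

\begin{prop}\label{abelian}
Let $X=A$ be an abelian variety of dimension $g\ge1$, and let $\varepsilon>0$. There are a set $T$ of Dirichlet density greater than $1-\varepsilon$ and points $P_v\in A(k_v)$, for $v\in T$, that satisfy (i) but not (iii).
\end{prop}

\dem
By a theorem of Serre, see \cite{Wi} Th\'eor\`eme~3, there is $c\ge1$ such that for every $\ell$ the image of $\Ga$ in ${\rm Aut}(T_\ell A)$ contains the homotheties $(\bZ_\ell^\ast)^c$. Choose $\ell>c+1$ with $2gc/(\ell-1)<\varepsilon$. Let $T_0$ be the set of places $v\nmid\ell$ of good reduction such that $\ell\nmid\#A(\bF_v)$. In the Galois image modulo $\ell$, each coset of the group of homotheties has at least $(\ell-1)/c$ elements, and at most $2g$ of them have the eigenvalue $1$. So $T_0$ has density greater than $1-\varepsilon$. For $v\in T_0$, local duality and the Euler characteristic formula give $\rH^1(k_v,A[\ell^m])=0$ for all $m$.

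Choose a finite extension of $k$ over which $A[\ell]$ is constant and the classes in (\ref{finite}) vanish. Let $v_0\nmid\ell$ be a place of good reduction that splits completely in it. The $\ell$-primary torsion of $A(k_{v_0})$ is finite and nonzero, so it contains a point $P_{v_0}\notin\ell A(k_{v_0})$. Put $T=T_0\cup\{v_0\}$, and $P_v=0$ for $v\in T_0$.

Using the origin, sections correspond to classes in $\prod_{\ell'}\rH^1(k,T_{\ell'}A)$, and the $s_v$ correspond to Kummer classes. Every global class vanishes in $\rH^1(k_{v_0},A[\ell])$, whereas the class of $P_{v_0}$ does not. So (iii) fails.

For (i) we need, for each $n$, a class in $\rH^1(k,A[n])$ that restricts to the Kummer classes of the $P_v$. If $n$ is prime to $\ell$, take $0$. If $n=\ell^m$, there is no condition at $T_0$, and it suffices that $\rH^1(k,A[n])\to\rH^1(k_{v_0},A[n])$ is onto. By Poitou--Tate duality, see \cite{NSW} (9.2.2), this holds if every class in $\rH^1(k,A^\vee[n])$ that is trivial at all $v\ne v_0$ is zero. By Chebotarev's theorem such a class is inflated from $\gal(k(A^\vee[n])/k)$. This group contains a homothety $u$ with $u-1$ prime to $\ell$, so its cohomology with coefficients in $A^\vee[n]$ vanishes.
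\qedbox

The second example shows that in case (B) it is not enough for $T$ to be infinite.

\begin{prop}\label{thin}
Let $X=\bP^1-\{0,1,\infty\}$. There are an infinite set $T$ of finite places and points $P_v\in X(k_v)$, for $v\in T$, that satisfy (i) but not (iii).
\end{prop}

\dem
Choose a cofinal tower of finite quotients $\rho_n:\Pi\to G_n$, with covers $Z_n\to X$, and put $V_n=\ov\Pi\cap\ker\rho_n$. Enumerate $k^\ast$ as $d_1,d_2,\dots$, and let $Y_n\to X$ be the $\mu_3$-torsor $d_ny^3=x(x-1)$. Every section of (\ref{fund}) lifts to some $Y_n$. The compactification $A_n$ of $Y_n$ is an elliptic curve with origin above $\infty$, and $\mu_3$ acts on it by group automorphisms.

We construct inductively points $a_n\in X(k)$, distinct places $v_n$ and points $P_n\in X(k_{v_n})$. By weak approximation, choose $a_n$ so close to each $P_i$, for $i<n$, that the two section maps at $v_i$ are $\ov\Pi$-conjugate modulo $V_n$. Choose a prime $\ell\nmid|G_n|$. Then choose a finite Galois extension $K/k$ over which
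\begin{itemize}
\item the fibre of $Z_i$ above $a_i$ splits for each $i\le n$;
\item $A_n[\ell]$ is constant and the classes in (\ref{finite}) for $A_n$ vanish;
\item $Z_n\times_XY_n$ has a geometrically connected component $C$.
\end{itemize}
The degree of $C$ over $Y_{n,K}$ divides $|G_n|$. So multiplication by $\ell$ on $A_n$ pulls back to a geometrically connected $A_n[\ell]$-torsor over $C$. Let $v_n$ be a new place of large norm that splits completely in $K$. Twist this torsor by a nonzero unramified class in $\rH^1(k_{v_n},A_n[\ell])$. By the Weil bounds and Hensel's lemma, the twist has a $k_{v_n}$-point. Let $P_n$ be its image in $X$.

Then $P_n$ lifts to $Z_n(k_{v_n})$. One of its lifts to $Y_n(k_{v_n})$ is not divisible by $\ell$ in $A_n(k_{v_n})$. The other lifts differ from it by group automorphisms, so they are not divisible either. If a section lifts to $Y_n$ and induces the section of $P_n$ at $v_n$, then the Kummer class of one of these lifts comes from $\rH^1(k,T_\ell A_n)$. It therefore vanishes modulo $\ell$ by the choice of $K$, a contradiction. Hence (iii) fails for $T=\{v_1,v_2,\dots\}$.

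However, modulo $V_n$ the section of $a_n$ interpolates all the $P_i$. For $i<n$ this is the choice of $a_n$. For $i\ge n$, both section maps at $v_i$ lie above $\theta_{v_i}$ and become trivial in $G_n$, so they agree modulo $V_n$. This proves (i).
\qedbox

\rem
By Theorem~\ref{numbers}, this set $T$ has density $0$. We do not know whether a similar example exists on a proper curve of genus at least $2$.

\section{An application to curves}

The {\bf local section conjecture} for a proper hyperbolic curve $X$ at a finite place $v$ says that every section over $k_v$ comes from a point of $X(k_v)$. A proof for all $X$ and $v$ has been announced in \cite{OA}. None of the results above depends on it.

\begin{cor}\label{extend}
Let $X$ be a smooth, projective, geometrically connected curve of genus at least $2$ over a number field $k$. Let $T$ be a set of finite places of positive upper density, and let $(P_v)_{v\in T}$ survive every torsor under a finite constant group.
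\begin{enumerate}
\item[(1)] The sequence (\ref{fund}) splits. In particular $X(k_v)\ne\emptyset$ for every real place $v$.
\item[(2)] If the local section conjecture holds for $X$ at the finite places outside $T$, then $(P_v)_{v\in T}$ extends to an adelic point of $X$ that survives every torsor under a linear $k$-group scheme.
\end{enumerate}
\end{cor}

\dem
Theorem~\ref{numbers}~(B) gives a section $s$ that interpolates the $P_v$. At each real place, $s$ comes from a real point by \cite{Mo} Corollary~3.13. This proves (1). Under the hypothesis of (2), the section $s$ comes from a point at every place, and we keep the given $P_v$ for $v\in T$. The resulting adelic point satisfies (iii), hence (i), for the set of all places. On a projective curve, an adelic point that survives all finite torsors survives all linear ones by \cite{HS} Theorem~4.1.
\qedbox

\rem
Granting \cite{OA}, finite descent at a set $T$ of positive upper density thus cuts out exactly the projection to $T$ of the full finite descent set. Stoll \cite{St} conjectures that the latter set is $X(k)$, up to connected components at the infinite places. He proves this for $X_0(N)$ and $X_1(N)$ of positive genus over $\bQ$ in \cite{St} Corollary~8.8. For such a modular curve of genus at least $2$, and again granting \cite{OA}, a family of points at the primes of one arithmetic progression $a+m\bZ$, with $a$ prime to $m$, therefore survives finite descent only if it comes from a rational point.

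\end{document}
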